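\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ov}{\overline}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}_{+}(2,\mathbb{R})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
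\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{{\bf Gluing weak stability conditions \\ around the conifold point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's theorem that, on a Calabi-Yau 3-fold $X$ with
$H^2(X,\Z)\cong\Z$, the space of weak stability conditions on D0-D2-D6 bound
states has a component isomorphic to $\C\times\GLt$. The factor $\C$ records the
mass and phase of $\oO_X$, and the other factor parametrizes Bridgeland stability
conditions on the Verdier quotient by $\oO_X$. One formula gives the semistable
objects at every point of the component. The action of the Seidel-Thomas twist and
the walls around the conifold point are read off from it.
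\end{abstract}

\section{Introduction}

\subsection{Motivation}
Throughout, $X$ is a smooth complex projective 3-fold with $K_X=0$ and
$H^1(X,\oO_X)=0$. Ideal sheaves of curves and stable pairs on $X$ belong to the
category of D0-D2-D6 bound states,
\[
\dD=\langle \oO_X,\Coh_{\le 1}(X)\rangle_{\rm tr}\subset D^b(\Coh(X)).
\]
Its objects have classes $\cl(E)=(\ch_0(E),\ch_2(E),\ch_3(E))$ in the filtered lattice
\[
\Gamma_0=H^0(X,\Z)\ \subset\ \Gamma=H^0(X,\Z)\oplus H_2(X,\Z)\oplus H_0(X,\Z).
\]
Toda~\cite{Tcon} studied the space $\Stab_{\Gamma_\bullet}(\dD)$ of weak stability
conditions for this filtration. In such a condition $\oO_X$ is infinitely lighter
than any sheaf on a curve, as it should be near the conifold point. The expected
monodromy around that point is the Seidel-Thomas twist $\Phi=\Phi_{\oO_X}$.

\subsection{Main result}
Our purpose is to give a simpler proof of the following result,
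which is~\cite[Theorem~1.2]{Tcon}.

\begin{thm}\label{main}{\bf [Theorem~\ref{component}, Theorem~\ref{actions}]}
If $H^2(X,\Z)\cong\Z$, then $\Stab_{\Gamma_\bullet}(\dD)$ has a connected component
$\Stab^{\circ}_{\Gamma_\bullet}(\dD)$, preserved by $\Phi$, with isomorphisms of
complex manifolds
\begin{align*}
\Stab^{\circ}_{\Gamma_\bullet}(\dD)&\cong\C\times\GLt,\\
\langle\Phi\rangle\backslash\Stab^{\circ}_{\Gamma_\bullet}(\dD)/\C
&\cong\C^{\ast}\times\HH^{\circ}.
\end{align*}
\end{thm}

The idea is to treat $\oO_X$ separately from everything else. Write $E\mapsto\ov E$
for the functor to the Verdier quotient $\ov\dD=\dD/\langle\oO_X\rangle_{\rm tr}$.
We show that for \emph{every} slicing $\rR$ of $\ov\dD$ and \emph{every} $t\in\R$,
the categories
\begin{equation}\label{window}
\pP(\phi)=\{E\in\dD:\ov E\in\rR(\phi),\
H^i(X,E)=0\mbox{ for }i\notin[t-\phi,\,t-\phi+3]\}
\end{equation}
form a slicing of $\dD$ in which $\oO_X$ has phase $t$. The independence of $t$ and
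$\rR$ explains the product in Theorem~\ref{main}. The twist fixes $\rR$ and adds $2$
to $t$, which explains the double quotient.

\subsection{Relation to existing works}
The proof in~\cite{Tcon}, the only earlier one known to us, goes chamber by chamber.
It constructs weak stability conditions on a heart and on two of its tilts, relates
the tilts by $\Phi$, and joins infinitely many translates of these regions by
means of the deformation theory of~\cite{Tdtpt}. The $\C$-action is then split off
using a reconstruction argument for autoequivalences. Here
Proposition~\ref{glue} replaces all of these steps.

We retain two ideas of Toda: the heart of~\cite[Lemma~3.5]{Tdtpt}, and the use of
dense phases to exclude degenerate central charges~\cite{Tcon}. Both are proved below.
Lemma~\ref{unique} adapts~\cite[Lemma~6.4]{Bri}. The proof of Theorem~\ref{main}
quotes no result of~\cite{Tcon} or~\cite{Tdtpt}, and no deformation theorem.

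The gluing is modelled on that of t-structures in a recollement~\cite[\S1.4]{BBD},
although we use no adjoint functors. The closest work is by Broomhead, Pauksztello,
Ploog and Woolf~\cite[Theorems~A and~D]{BPPW}. They obtain stability conditions on
quotients by massless objects, and local product decompositions near such
degenerations. They also show that slicings on a thick subcategory and on its
quotient have at most one gluing, and that the pairs which glue form an open set.
We need existence for all pairs, with a formula for the phases. The approximation
used for this, in Step~2 of Proposition~\ref{glue}, is familiar from simple-minded
reduction; see Jin~\cite[\S3]{Jin}.

\subsection{Notation and convention}
We write $\langle-\rangle_{\rm tr}$ and $\langle-\rangle_{\rm ex}$ for the
triangulated and extension closures, and $\Coh_{\le1}(X)$ for the sheaves supported
in dimension at most one. Homology is taken modulo torsion. We put
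\[
S=\oO_X,\qquad \nN=\langle S\rangle_{\rm tr},\qquad
\HH^{\circ}=\{z:\Imm z>0\},\qquad \HH=\HH^{\circ}\cup\R_{<0}.
\]
The space $\Ext^j(S,S)$ is $\C$ for $j=0,3$ and zero otherwise. Factors of a
filtration are listed starting from the subobject. We set $\sup\emptyset=-\infty$
and $\inf\emptyset=+\infty$.

\section{The space of weak stability conditions as a product}\label{sec:main}
This section proves Theorem~\ref{main}. Three routine verifications are carried out
in Section~\ref{sec:tech}.

\subsection{Slicings and weak stability conditions}
A \emph{slicing}~\cite{Bri} is a family of full additive subcategories $\pP(\phi)$,
$\phi\in\R$, such that $\pP(\phi+1)=\pP(\phi)[1]$, $\Hom(\pP(\phi),\pP(\psi))=0$ for
$\phi>\psi$, and every object has a finite filtration with factors in
$\pP(\phi_1),\dots,\pP(\phi_m)$, where $\phi_1>\dots>\phi_m$. This Harder-Narasimhan
(HN) filtration is unique. Its largest and smallest phases are denoted
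$\phi^{\pm}_{\pP}(E)$, with $\phi^{\pm}_{\pP}(0)=\mp\infty$. For an interval $I$,
the category $\pP(I)$ consists of the objects with all HN phases in $I$. We call
$\phi$ a \emph{phase of $\pP$} if $\pP(\phi)\neq0$. Slicings carry the generalized
metric
\[
d(\pP,\pP')=\sup_{E\neq0}\ \max_{\pm}\,|\phi^{\pm}_{\pP}(E)-\phi^{\pm}_{\pP'}(E)|.
\]

Let $Z=(Z_0,Z_1)$ be a pair of homomorphisms $Z_0\colon\Gamma_0\to\C$ and
$Z_1\colon\Gamma/\Gamma_0\to\C$. Put $Z(E)=Z_0(\cl(E))$ if $\cl(E)\in\Gamma_0$, and
$Z(E)=Z_1(\cl(E))$ otherwise. Define $\|E\|$ in the same way, using fixed norms on
$\Gamma_0\otimes\R$ and $(\Gamma/\Gamma_0)\otimes\R$.

\begin{defi}[\cite{Tdtpt}, \cite{Tcon}]\label{def}
The space $\Stab_{\Gamma_\bullet}(\dD)$ consists of the pairs $(Z,\pP)$, with $\pP$ a
slicing of $\dD$, satisfying the following conditions.
\begin{itemize}
\item[(a)] $Z(E)\in\R_{>0}e^{i\pi\phi}$ for $0\neq E\in\pP(\phi)$.
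\item[(b)] (Support property.) The ratio $\|E\|/|Z(E)|$ is bounded on all such $E$,
uniformly in $\phi$.
\item[(c)] (Local finiteness.) For some $\eta>0$, no category
$\pP((\phi-\eta,\phi+\eta))$ contains an infinite sequence of triangles
$K_j\to E_j\to E_{j+1}$ with all $K_j\ne0$, nor one of triangles
$E_{j+1}\to E_j\to K_j$ with all $K_j\neq0$.
\end{itemize}
Its topology is induced by $d$ and the Euclidean topology on the pairs $Z$.
Its complex charts are given by the map $\Pi(Z,\pP)=Z$.
\end{defi}

The next lemma says that $\Pi$ is locally injective. It is proved in
Subsection~\ref{pf:unique}.

\begin{lem}\label{unique}
If $(Z,\pP),(Z,\pP')\in\Stab_{\Gamma_\bullet}(\dD)$ and $d(\pP,\pP')<1/2$, then
$\pP=\pP'$.
\end{lem}

We shall use the following standard results.
\begin{itemize}
\item[(B1)] \cite[Lemma~3.2]{Bri} A full additive subcategory $\bB$ is the heart of a
bounded t-structure if $\Hom(\bB,\bB[k])=0$ for $k<0$ and every object has a
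filtration with factors in $\bB[k_1],\dots,\bB[k_m]$, where $k_1>\dots>k_m$.
\item[(B2)] \cite[Propositions~2.4 and~5.3]{Bri} Let $\bB$ be a noetherian such heart,
and let $W\colon K(\bB)\to\C$ be a homomorphism sending non-zero objects into $\HH$.
Suppose that $\arg W$ does not increase strictly along any infinite descending chain
of subobjects. Then the $W$-semistable objects of $\bB$, with phase
$\frac1\pi\arg W$, and their shifts form a slicing.
\item[(V)] \cite[\S2.1]{Nee} In the Verdier quotient by a thick subcategory $\nN$,
an object becomes zero exactly when it lies in $\nN$, and a morphism becomes zero
exactly when it factors through an object of $\nN$. Every morphism of the quotient
is both a left and a right fraction whose denominator has cone in $\nN$.
\item[(ST)] \cite{ST} The twist $\Phi$ is an autoequivalence of $D^b(\Coh(X))$, with
triangles $\mathbf{R}\!\Hom(S,E)\otimes S\to E\to\Phi(E)$.
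\end{itemize}

\subsection{A stability condition on the quotient}
Fix an ample divisor $\omega$, and set
\[
\aA=\langle S,\Coh_{\le1}(X)[-1]\rangle_{\rm ex},\qquad
W(E)=\ch_3(E)-i\,\omega\cdot\ch_2(E).
\]
The function $W$ factors through $\Gamma/\Gamma_0$, so it is defined on
$\ov\dD=\dD/\nN$. The following lemma is proved in Subsection~\ref{pf:quot}.

\begin{lem}\label{quot}
(i) The category $\aA$ is the heart of a bounded t-structure on $\dD$. The
subcategory $\nN$ is thick, and each of its objects has a filtration with factors
$S[k]^{\oplus r_k}$ in decreasing order of $k$.

(ii) There is a slicing $\qQ$ of $\ov\dD$ such that $\qQ((0,1])$ is the essential
image of $\aA$, and $W(E)\in\R_{>0}e^{i\pi\phi}$ for $0\ne E\in\qQ(\phi)$.

(iii) The phases of $\qQ$ are dense in $\R$, and $0\neq\ov{\oO_x[-2]}\in\qQ(0)$
for $x\in X$.
\end{lem}

\subsection{Gluing of slicings}
For $E\in\dD$, put
\begin{align*}
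k^+(E)&=\sup\{k\in\Z:\Hom(S[k],E)\neq0\},\\
k^-(E)&=\inf\{k\in\Z:\Hom(E,S[k])\neq0\}.
\end{align*}
These Hom spaces are finite dimensional, and almost all of them vanish.
Given $t\in\R$ and any slicing $\rR$ of $\ov\dD$, define
\begin{equation}\label{ab}
\begin{aligned}
a(E)&=\max\{\phi^+_{\rR}(\ov E),\ t+k^+(E)\}<+\infty,\\
b(E)&=\min\{\phi^-_{\rR}(\ov E),\ t+k^-(E)\}>-\infty.
\end{aligned}
\end{equation}

\begin{prop}\label{glue}
The categories $\pP(\phi)=\{E\in\dD:a(E)\le\phi\le b(E)\}$ form a slicing of $\dD$,
with $\phi^+_{\pP}=a$ and $\phi^-_{\pP}=b$.
\end{prop}

By Serre duality, these are the categories (\ref{window}).

\begin{proof}
The shift $[1]$ adds $1$ to $a$ and $b$, and $a(S[k])=b(S[k])=t+k$. For a triangle
$A\to E\to B$ we have
\begin{equation}\label{tri}
a(E)\le\max\{a(A),a(B)\},\qquad b(E)\ge\min\{b(A),b(B)\},
\end{equation}
because the same inequalities hold for $\phi^{\pm}_{\rR}$ and for $k^{\pm}$.

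\medskip\noindent{\bf Step 1.} \emph{If $b(A)>a(B)$, then $\Hom(A,B)=0$.}

Any morphism $A\to B$ vanishes in $\ov\dD$, so it factors through some $N\in\nN$.
By Lemma~\ref{quot}~(i) there is a triangle $N'\to N\to N''$, where $N'$ is an
iterated extension of objects $S[k]$ with $t+k>a(B)$, and $N''$ is one of objects
$S[k]$ with $t+k\le a(B)<b(A)$. Then $\Hom(A,N'')=0$ and $\Hom(N',B)=0$, so the
morphism is zero.

Taking $A=B=E\neq0$ shows that $b(E)\le a(E)$, so both numbers are finite.

\medskip\noindent{\bf Step 2.} \emph{For all $E\in\dD$ and $\phi\in\R$, there is a
triangle $A\to E\to B$ with $b(A)\ge\phi>a(B)$.}

By (V), the truncation of $\ov E$ at $\phi$ lifts to a triangle $A\to E\to B$ with
$\phi^-_{\rR}(\ov A)\ge\phi>\phi^+_{\rR}(\ov B)$. We modify it without changing its
image in $\ov\dD$.

Suppose that $k=k^-(A)$ satisfies $t+k<\phi$. Choose a non-zero $u\colon A\to S[k]$
and complete it to a triangle $A'\to A\to S[k]$. Composition with $u$ embeds
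$\Hom(S,S)=\C$ in $\Hom(A,S[k])$, and $\Ext^j(S,S)=0$ for $j<0$ and $j=1$. The long
exact sequence therefore gives
\[
k^-(A')\ge k,\qquad \dim\Hom(A',S[k])=\dim\Hom(A,S[k])-1.
\]
Replace $A$ by $A'$, and $B$ by the cone of $A'\to E$. After finitely many
repetitions we have $b(A)\ge\phi$.

Next suppose that $k=k^+(B)$ satisfies $t+k\ge\phi$. Replace $B$ by the cone of a
non-zero morphism $S[k]\to B$. By the octahedral axiom, this replaces $A$ by an
extension of $S[k]$ by $A$, so $b(A)\ge\phi$ persists by (\ref{tri}). By the dual
dimension count, finitely many repetitions give $a(B)<\phi$.

\medskip\noindent{\bf Step 3.} \emph{HN filtrations exist.}

Let $E\neq0$, and apply Step~2 with $\phi=a(E)$. Since $a(B)<a(E)$, we have $A\ne0$.
Applying (\ref{tri}) to $B[-1]\to A\to E$ and to $E\to B\to A[1]$ gives
\[
A\in\pP(\phi),\qquad b(B)\ge\min\{b(E),\phi+1\}=b(E).
\]
Repeat with $B$ in place of $E$, as long as $B\ne0$. The successive values of $\phi$
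decrease strictly and are at least $b(E)$. Each lies in $t+\Z$ or is one of the
finitely many HN phases of $\ov E$, since $\ov B$ is a truncation of $\ov E$. So the
process stops, and it yields an HN filtration of $E$.

The first phase of this filtration is $a(E)$. The last is at least $b(E)$, and it is
at most $b(E)$ by (\ref{tri}).
\end{proof}

We say that $\pP$ is \emph{glued from} $(t,\rR)$. Uniqueness of HN filtrations has two
consequences.
\begin{itemize}
\item[(G1)] The HN filtration of an object of $\nN$ is the one in
Lemma~\ref{quot}~(i), with $S[k]$ of phase $t+k$.
\item[(G2)] The HN factors of $\ov E$ are the non-zero images of the HN factors of
$E$, with the same phases. In particular, every phase of $\rR$ is a phase of $\pP$.
\end{itemize}

\subsection{The connected component}
From now on assume that $H^2(X,\Z)\cong\Z$. Then $W$ identifies
$(\Gamma/\Gamma_0)\otimes\R$ with $\C=\R^2$.

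An element of $\GLt$ is a pair $g=(T,f)$. Here $T$ is an orientation preserving
$\R$-linear automorphism of $\C$, and $f$ is an increasing homeomorphism of $\R$ with
$f(\phi+1)=f(\phi)+1$ and $T(e^{i\pi\phi})\in\R_{>0}e^{i\pi f(\phi)}$. The map
$g\mapsto(T,f(0))$ is a closed embedding into $\mathrm{GL}_+(2,\R)\times\R$, and $f$
depends continuously on $g$ in the uniform norm. The complex coordinates are $T(1)$
and $T(i)$. Define a slicing $\qQ_g$ of $\ov\dD$ by $\qQ_g(f(\phi))=\qQ(\phi)$.

For $\tau\in\C$ and $g=(T,f)$, define $\Theta(\tau,g)=(Z,\pP)$ by
\[
Z_0(r)=re^{i\pi\tau},\qquad Z_1=T\circ W,\qquad
\pP\mbox{ glued from }(\Ree\tau,\qQ_g).
\]

\begin{lem}\label{point}
The pair $\Theta(\tau,g)$ belongs to $\Stab_{\Gamma_\bullet}(\dD)$.
\end{lem}
\begin{proof}
Let $0\neq E\in\pP(\phi)$. If $\ov E\neq0$, then $T(W(E))\in\R_{>0}e^{i\pi\phi}$, so
$\cl(E)\notin\Gamma_0$ and this number is $Z(E)$. If $\ov E=0$, then
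$E\cong S[k]^{\oplus r}$ with $\Ree\tau+k=\phi$ by (G1), and
$Z(E)=re^{i\pi(\tau+k)}$. This proves (a) of Definition~\ref{def}.
Condition (b) holds because $Z_0$ and $Z_1$ are injective after tensoring their
domains with $\R$. Condition (c) is checked in Subsection~\ref{pf:fin}.
\end{proof}

\begin{thm}\label{component}
The map $\Theta$ is a biholomorphism from $\C\times\GLt$ onto a connected component
$\Stab^{\circ}_{\Gamma_\bullet}(\dD)$ of $\Stab_{\Gamma_\bullet}(\dD)$.
\end{thm}
\begin{proof}
\emph{The map is continuous and injective.}
By (\ref{ab}) and Proposition~\ref{glue}, the slicings of $\Theta(\tau,g)$ and
$\Theta(\tau',g')$ satisfy
\[
d(\pP,\pP')\le\max\{|\Ree\tau-\Ree\tau'|,\ \sup|f-f'|\}.
\]
So $\Theta$ is continuous. The charge $Z$ determines $\Imm\tau$ and $T$. The slicing
determines $\Ree\tau$, which is the phase of $S$. It also determines $f(0)$, which by
(G2) is the phase of the only HN factor of $\oO_x[-2]$ outside $\nN$.

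\emph{The map is open.}
The composite $\Pi\Theta(\tau,g)=(e^{i\pi\tau},T\circ W)$ is a local biholomorphism.
By Lemma~\ref{unique}, $\Stab_{\Gamma_\bullet}(\dD)$ is covered by open sets $V$ on
which $\Pi$ is injective. If $U\subset\Theta^{-1}(V)$ is open, then so is
$\Theta(U)=V\cap\Pi^{-1}(\Pi\Theta(U))$. Hence $\Theta$ is a biholomorphism onto a
connected open subset.

\emph{The image is closed.}
Suppose that $\Theta(\tau_j,g_j)$ converges to $(Z,\pP)$. Write $g_j=(T_j,f_j)$, and let
$\pP_j$ be the corresponding slicings. We have
$\phi^{\pm}_{\pP}(S)=\lim\Ree\tau_j$, so $S$ is $\pP$-semistable. Thus
$\lim e^{i\pi\tau_j}=Z(S)\neq0$, and $\tau_j$ converges to some $\tau$.

The maps $T_j$ converge to the $\R$-linear map $T$ with $Z_1=T\circ W$. If $T$ were
singular, the values of $Z$ would lie on two real lines, and the phases of $\pP$ would
lie in two cosets of $\Z$. But the phases of $\pP_j$ are dense by (G2) and
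Lemma~\ref{quot}~(iii), and each is within $d(\pP,\pP_j)$ of a phase of $\pP$. So the
phases of $\pP$ are dense, and $T\in\mathrm{GL}_+(2,\R)$.

Finally, $f_j(0)$ lies between the two convergent sequences
$\phi^{\pm}_{\pP_j}(\oO_x[-2])$, so it is bounded. Hence a subsequence of $g_j$
converges to some $g$, and $(Z,\pP)=\Theta(\tau,g)$ by continuity.
\end{proof}

\begin{rmk}\label{same}
This is the component considered in~\cite{Tcon}. Indeed, every $E\in\aA$ has
$k^+(E)\le0\le k^-(E)$. So for $0<t\le1$, the heart $\pP((0,1])$ of $\Theta(t,1)$
contains $\aA$ by (\ref{ab}), and therefore equals $\aA$. Thus $\Theta(t,1)$ is the
point denoted there by $\sigma_u$, with $u=(e^{i\pi t},i\omega)$.
\end{rmk}

\subsection{The group actions}
By (ST), the twist $\Phi$ restricts to an autoequivalence of $\dD$ with
\begin{equation}\label{twist}
\ov{\Phi(E)}\cong\ov E,\qquad \Phi(S)\cong S[-2].
\end{equation}
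Since $\chi(S,E)=\ch_3(E)$, it acts trivially on $\Gamma_0$ and $\Gamma/\Gamma_0$.
So it acts on weak stability conditions by $(Z,\pP)\mapsto(Z,\Phi\pP)$. A number
$\lambda\in\C$ acts by multiplying $Z$ by $e^{-i\pi\lambda}$ and subtracting
$\Ree\lambda$ from all phases.

\begin{thm}\label{actions}
We have $\Phi\cdot\Theta(\tau,g)=\Theta(\tau+2,g)$, and
\[
\langle\Phi\rangle\backslash\Stab^{\circ}_{\Gamma_\bullet}(\dD)/\C
\cong\C^{\ast}\times\HH^{\circ}.
\]
\end{thm}
\begin{proof}
By (\ref{twist}) we have $k^{\pm}(\Phi(E))=k^{\pm}(E)-2$. So the numbers (\ref{ab})
do not change when $(E,t)$ is replaced by $(\Phi(E),t+2)$. This is the first claim.
Formula (\ref{ab}) also gives
\[
\lambda\cdot\Theta(\tau,(T,f))=
\Theta(\tau-\lambda,(e^{-i\pi\lambda}T,\,f-\Ree\lambda)).
\]
For each point, exactly one $\lambda$ moves it into the slice defined by $T(1)=1$ and
$f(0)=0$. This $\lambda$ is a branch of $\frac{1}{i\pi}\log T(1)$, so it is
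holomorphic. Hence the quotient by $\C$ is the slice, which is $\C\times\HH^{\circ}$
with coordinates $(\tau,T(i))$. Dividing by $\tau\mapsto\tau+2$ gives
$\C^{\ast}\times\HH^{\circ}$.
\end{proof}

\section{Wall-crossing around the conifold point}
This section is not needed for Theorem~\ref{main}. It shows that the same formula
supplies the description of the walls on which Toda's wall-crossing
formula~\cite[Theorem~1.3]{Tcon} rests.

\subsection{Semistable objects along the loop}
By Remark~\ref{same} and uniqueness of path lifting, $t\mapsto\Theta(t,1)$ is the
lift used in~\cite{Tcon} of the loop around the conifold point. Its slicing is
\begin{equation}\label{loop}
\pP_t(\phi)=\{E\in\dD:\ov E\in\qQ(\phi),\ k^+(E)\le\phi-t\le k^-(E)\}.
\end{equation}
For $k\in\Z$, this category is visibly constant for $\phi+k<t<\phi+k+1$. We call it
$\pP^k(\phi)$.

\begin{prop}\label{wall}
The following conditions on $E\in\dD$ are equivalent.

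(i) $E\in\pP_{\phi+k}(\phi)$.

(ii) There is a triangle $S[-k]^{\oplus r}\to E\to E'$ with $E'\in\pP^k(\phi)$.

(iii) There is a triangle $E''\to E\to S[-k]^{\oplus s}$ with $E''\in\pP^{k-1}(\phi)$.

\noindent The triangles in (ii) and (iii) are unique.
\end{prop}
\begin{proof}
By (\ref{loop}), the categories $\pP^k(\phi)$ and $\pP^{k-1}(\phi)$ are cut out of
$\pP_{\phi+k}(\phi)$ by $\Hom(S[-k],E)=0$ and $\Hom(E,S[-k])=0$ respectively.
The category $\pP_{\phi+k}(\phi)$ contains $S[-k]$ and is closed under extensions,
so (ii) and (iii) each imply (i).

Given (i), let $E'$ be the cone of the evaluation map
$\Hom(S[-k],E)\otimes S[-k]\to E$. The long exact sequences give
$k^+(E')<-k\le k^-(E')$, which proves (ii). The proof of (iii) is dual. The triangles
are unique because they are the HN filtrations at $t=\phi+k\pm1/2$.
\end{proof}

\subsection{The generating series}
For the reader's convenience we recall how the numerical formula follows. In this
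subsection only, we take as given the construction of the invariants and of the
Joyce-Song Lie algebra homomorphism $\Psi$ in~\cite[Section~3]{Tcon}, which is based
on~\cite{JS}. The conjecture assumed there is settled in~\cite[Theorem~1.1]{Thall}.
We do not reprove these foundations, and the calculation below is Toda's.

Let $\delta^k$ and $\delta_S$ be the Hall algebra elements of $\pP^k(\phi)$ and
$\langle S[-k]\rangle_{\rm ex}$. Proposition~\ref{wall} says that
$\delta_S\ast\delta^k=\delta^{k-1}\ast\delta_S$, so
\[
\log\delta^k=\exp(-\mathrm{ad}\log\delta_S)(\log\delta^{k-1}).
\]
Record the class $(r,-\beta,-n)$ by $x^ry^{\beta}z^n$, and put $e=(-1)^k$.
The map $\Psi$ sends $\log\delta^k$ to minus the generating series $\DT^k(\phi)$, and
$\log\delta_S$ to $-\sum_{r\ge1}x^{er}/r^2$. In its target, the bracket with $x^m$
multiplies $x^ry^{\beta}z^n$ by $-(-1)^{mn}mn\,x^m$. Therefore passing from
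$\DT^{k-1}(\phi)$ to $\DT^k(\phi)$ multiplies the coefficient of $z^n$ by
\[
\exp\Big(-en\sum_{r\ge1}\frac{(-1)^{rn}x^{er}}{r}\Big)=
\begin{cases}
(1-(-1)^nx)^n,& k\mbox{ even},\\
x^n/(1-(-1)^nx)^n,& k\mbox{ odd}.
\end{cases}
\]

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma~\ref{unique}}\label{pf:unique}
If $I$ is an interval of length less than $1$ and $0\ne A\in\pP(I)$, then
$Z(A)\in\R_{>0}e^{i\pi I}$. Indeed, this cone is closed under addition and misses $0$.
So $Z(A)$ is the sum of $Z(F)$ over the HN factors $F$ with $\cl(F)\notin\Gamma_0$ if
there are any, and over all HN factors otherwise.

Let $0\neq E\in\pP(\phi)$ and $\psi=\phi^+_{\pP'}(E)$, so that $|\psi-\phi|<1/2$. Let
$A\to E\to B$ be the triangle in which $A\in\pP'(\psi)$ is the first HN factor for
$\pP'$. Then $\phi^+_{\pP}(B[-1])<\psi-1/2<\phi$, so $A\in\pP((\psi-1/2,\phi])$.
Since $Z(A)\in\R_{>0}e^{i\pi\psi}$, the first paragraph forces $\psi\le\phi$. The dual
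argument with the last HN factor gives $\phi^-_{\pP'}(E)\ge\phi$. Thus
$\pP(\phi)\subset\pP'(\phi)$, and equality follows by symmetry. \qed

\subsection{Proof of Lemma~\ref{quot}}\label{pf:quot}
(i) Consider the abelian categories $\sS=\{S^{\oplus r}:r\ge0\}$ and
$\fF=\Coh_{\le1}(X)[-1]$. Both are closed under extensions. For
$F\in\Coh_{\le1}(X)$ and $k\le0$, we have
\begin{align*}
\Hom(S,F[k-1])&=H^{k-1}(F)=0,\\
\Hom(F[-1],S[k])&=H^{2-k}(F)^{\vee}=0.
\end{align*}
In particular, $\Hom(\aA,\aA[k])=0$ for $k<0$.

Every object of $\dD$ has a filtration with factors $G_1[k_1],\dots,G_m[k_m]$, where
each $G_j$ lies in $\sS$ or $\fF$. Suppose that $k_j<k_{j+1}$. These two factors
together form the cone of a morphism $G_{j+1}[k_{j+1}-1]\to G_j[k_j]$. If the morphism
is zero, exchange them. Otherwise $k_{j+1}=k_j+1$, and it is a shift of a morphism $u$
in $\sS$ or in $\fF$. In that case replace the two factors by $(\ker u)[k_{j+1}]$ and
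$(\operatorname{coker}u)[k_j]$, allowing zero factors. Either move transposes $k_j$
and $k_{j+1}$, so finitely many moves give $k_1\ge\dots\ge k_m$. By (B1), $\aA$ is a
heart.

The function $W$ vanishes on $\sS$, and
$W(F[-1])=-\chi(F)+i\,\omega\cdot\ch_2(F)\in\HH$ for $F\neq0$. So $W$ sends every
object of $\aA$ outside $\sS$ into $\HH$. It follows that $\sS$ is a Serre subcategory
of $\aA$. Hence $\nN$ consists of the objects $E$ with $\hH^j_{\aA}(E)\in\sS$ for all
$j$, which gives both claims about $\nN$.

\medskip
(ii) Let $\ov\aA$ be the essential image of $\aA$. For $A,B\in\aA$ and $k<0$, represent
a morphism $\ov A\to\ov B[k]$ by $A\to B'\leftarrow B[k]$, where the second arrow has
cone $N\in\nN$. For $j\le0$, the object $\hH^j_{\aA}(B')$ embeds in $\hH^j_{\aA}(N)$,
so the truncation $B'_{\le0}$ lies in $\nN$. As $A\to B'$ factors through
$B'_{\le0}$, the morphism is zero. By (B1), $\ov\aA$ is the heart of a bounded
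t-structure. The quotient functor is t-exact, and $W$ sends non-zero objects of
$\ov\aA$ into $\HH$.

For $E\in\aA$, every subobject of $\ov E$ comes from a subobject of $E$: represent
the inclusion by a morphism $E'\to E$ in $\dD$, and take the image of
$\hH^0_{\aA}(E')\to E$. By taking sums, ascending chains lift as well. The category
$\fF$ is noetherian, and it is closed under subobjects in $\aA$ because it consists
of the objects of rank zero. Every object of $\ov\aA$ is an iterated extension of
images of objects of $\fF$, so $\ov\aA$ is noetherian.

Along a strictly descending chain $E_1\supset E_2\supset\cdots$ in $\ov\aA$, the
non-negative integers $\Imm W(E_j)$ are eventually constant. From then on
$W(E_j/E_{j+1})\in\R_{<0}$, so $\arg W(E_{j+1})\le\arg W(E_j)$. Now (B2) gives $\qQ$.

\medskip
(iii) Since $W(\oO_x[-1])=-1$ has the largest possible argument, the image of
$\oO_x[-1]$ is a non-zero object of $\qQ(1)$. Next let $L$ be a line bundle on a smooth
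connected curve $C\subset X$. A non-zero subsheaf of $L$ has the same $\ch_2$ and no
larger Euler characteristic. By the lifting of subobjects above, $\ov{L[-1]}$ is
therefore semistable, with $W=-\chi(L)+i\,\omega\cdot C$. Here $\chi(L)$ can be any
integer, and complete intersections make $\omega\cdot C$ arbitrarily large. So the
phases are dense. \qed

\subsection{Proof of local finiteness in Lemma~\ref{point}}\label{pf:fin}
Let $I=(\phi-1/4,\phi+1/4)$, and consider the additive function
$m(E)=\Ree(e^{-i\pi\phi}Z_1(\cl(E)))$ on $\pP(I)$. It vanishes on $\nN\cap\pP(I)$. On
every other object of $\pP(I)$ it is at least a fixed $c>0$, because $Z_1$ sends each
HN factor outside $\nN$ to a point of the lattice $Z_1(\Gamma/\Gamma_0)$ lying in
$\R_{>0}e^{i\pi I}$.

Suppose that $K_j\to E_j\to E_{j+1}$ is an infinite sequence of triangles in $\pP(I)$
with $K_j\neq0$. Since $\sum_jm(K_j)\le m(E_1)$, we have $K_j\in\nN$ for large $j$.
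By (G1), then $K_j\cong S[k]^{\oplus r_j}$, where $r_j>0$ and $k$ is the unique
integer with $\Ree\tau+k\in I$. Since $\Hom(S[k],E_{j+1}[-1])=0$ and $\Ext^1(S,S)=0$,
we get
\[
\dim\Hom(S[k],E_{j+1})=\dim\Hom(S[k],E_j)-r_j
\]
for all large $j$, which is impossible. For triangles $E_{j+1}\to E_j\to K_j$, the same
argument applies with $\Hom(-,S[k])$. \qed

\end{document}
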